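# Beyond maximal tori: groups covered by the conjugates of an abelian or nilpotent subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berarducci proved that a definably connected, definably compact group is the union of the conjugates of any maximal definably connected abelian subgroup. We replace compactness by necessary and sufficient conditions, in an arbitrary o-minimal structure. We classify the definably connected groups that are the union of the conjugates of an abelian subgroup, and those that are the union of their Cartan subgroups. The building blocks are truncated, possibly twisted, current groups and one exceptional group of dimension 35. The results also hold for all connected real Lie groups.

## 1. Introduction

A subgroup $H$ **covers** $G$ if $G=\bigcup_{g\in G}gHg^{-1}$. A **Cartan subgroup** is a maximal nilpotent subgroup each of whose finite-index subgroups has finite index in its normalizer. We write $Z_\infty(G)$ for the union of the upper central series.

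We treat two settings together.

* $G$ is definable in an arbitrary o-minimal structure. Then *connected*, *compact* and *isomorphic* are meant definably.
* $G$ is a real Lie group. Then *definable* means closed for subgroups and continuous for maps, and all real closed fields below are $\mathbb R$.

Connected subgroups are understood to be definable. Other subgroups need not be.

### Previous results

Berarducci [B, Theorem 6.12] proved that, in an o-minimal expansion of a real closed field, a connected compact group is covered by every maximal connected abelian subgroup. Edmundo [E2] gave another proof and obtained divisibility of connected compact groups in arbitrary o-minimal structures.

Without compactness, the best general results I know give density. Baro, Jaligot and Otero [BJO] proved that Cartan subgroups of definable groups exist, are definable, and form finitely many conjugacy classes. Baro, Berarducci and Otero [BBO] proved that their union is dense in a connected definable group.

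Some noncompact coverings are classical. By Chasles' theorem, the screw motions about one axis cover $SE(3)$. Rellich's analytic diagonalization theorem gives a covering for jets of curves in unitary groups.

We determine exactly when covering holds. To my knowledge the classification is new even for Lie groups, although I have not been able to search the literature.

### Jet groups

Let $\mathfrak l$ be a complex simple Lie algebra and $\sigma$ a diagram automorphism of order $r\in\{1,2,3\}$. Exclude the case $r=2$, $\mathfrak l=A_{2m}$. Put $\zeta=e^{2\pi i/r}$ and $\mathfrak l_d=\ker(\sigma-\zeta^d)$.

Let $\tau$ be the standard compact conjugation of $\mathfrak l$, composed, when $r=3$, with a diagram involution. Then $\tau$ is an antilinear involution with $\tau\sigma\tau=\sigma^{-1}$, so it preserves each $\mathfrak l_d$. Define the graded real Lie algebra
$$\mathfrak L=\bigoplus_{d\ge0}\mathfrak L_d,\qquad \mathfrak L_d=\mathfrak l_d^{\tau}\,t^d .$$
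Its degree-zero part $\mathfrak k$ is compact and simple:

| $r$ | $\mathfrak l$ | $\mathfrak k$ | $\dim\mathfrak L_1$ |
|---|---|---|---|
| 1 | any | compact form of $\mathfrak l$ | $\dim\mathfrak k$ |
| 2 | $D_{m+1}$, $m\ge2$ | $\mathfrak{so}(2m+1)$ | $2m+1$ |
| 2 | $A_{2m-1}$, $m\ge3$ | $\mathfrak{sp}(m)$ | $2m^2-m-1$ |
| 2 | $E_6$ | $\mathfrak f_4$ | 26 |
| 3 | $D_4$ | $\mathfrak g_2$ | 7 |

Let $\mu:\wedge^2\mathbb R^7=\mathfrak{so}(7)\to\mathfrak g_2$ be the orthogonal projection. Define also
$$\mathfrak e=\mathfrak g_2\ltimes(\mathbb R^7t\oplus\mathfrak g_2t^2),\qquad [vt,wt]=\mu(v,w)t^2,\quad t^3=0.$$

A **jet algebra** $\mathfrak j$ is either $\mathfrak L/\mathfrak L_{\ge n}$ for some $\mathfrak L$ and $n\ge1$, or $\mathfrak e$. Inside $\operatorname{Aut}(\mathfrak j)$, let $K$ be the compact connected group with Lie algebra $\mathfrak k=\mathfrak j_0$, and let $J_{\ge d}=\exp\operatorname{ad}\mathfrak j_{\ge d}$ for $d\ge1$. The **jet group** is
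$$J=K\ltimes J_{\ge1}.$$

Let $\mathfrak u$ consist of the derivations of $\mathfrak j$ that kill $\mathfrak k$ and map each $\mathfrak j_{\ge d}$ into $\mathfrak j_{\ge d+1}$. Put $U=\exp\mathfrak u$. This unipotent group centralizes $K$ and normalizes $J$. Since $\mathfrak k$ has zero centralizer in $\mathfrak j$, we have $\operatorname{Lie}J=\mathfrak j$ and $J\cap U=1$.

These groups are semialgebraic over the real algebraic numbers, so they make sense over every real closed field. For $r=1$, $J$ is the group of $(n-1)$-jets of curves in $K$, and $U$ consists of the reparametrizations $t\mapsto t+a_2t^2+\cdots$.

### New results

Let $G$ be connected. Empty products are allowed.

**Theorem A.** *Some abelian subgroup covers $G$ if and only if $G/Z(G)$ is isomorphic to a finite direct product of jet groups over definable real closed fields.*

**Theorem B.** *The following are equivalent.*

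1. *Some nilpotent subgroup covers $G$.*
2. *Every element of $G$ lies in a Cartan subgroup.*
3. *$G/Z_\infty(G)\cong(J^{(1)}\times\dots\times J^{(k)})\rtimes D$, where the $J^{(i)}$ are jet groups over definable real closed fields and $D$ is a definable subgroup of $U^{(1)}\times\dots\times U^{(k)}$.*

*If these hold, the nilpotent subgroups that cover $G$ form a single conjugacy class. They are definable connected Cartan subgroups, and $G$ is divisible.*

In particular, the covering subgroup in Theorem A is a maximal connected abelian subgroup. The weakest hypothesis for Berarducci's exact conclusion is given by the next theorem.

**Theorem C.** *Every maximal connected abelian subgroup covers $G$ if and only if $G/Z(G)$ is compact.*

Compact groups involve only the jet groups with $n=1$. The jet group $SE(3)$ separates Theorems A and C. The groups $J\rtimes U$ with $r=1$ and $n\ge3$ separate Theorems A and B.

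## 2. Properties of jet algebras

Sections 2–4 take place over $\mathbb R$, except where we explicitly transfer.

Let $T$ be a maximal torus of $K$, with Lie algebra $\mathfrak t$, roots $\Phi$ and simple roots $\alpha_1,\dots,\alpha_\ell$. For a real module $M$, we write $M^T$ for the fixed space and $M_\alpha\subseteq M_{\mathbb C}$ for the space of weight $\alpha\neq0$. If there is only one root length, all roots count as both short and long.

For $\mathfrak L$, take $\mathfrak t_{\mathbb C}$ to be the $\sigma$-fixed part of the standard Cartan subalgebra. We use these standard facts [K, §§7.9, 8.3 and Theorems 7.4, 8.3, 9.11].

**(K1)** Each $\mathfrak L_d$ is an absolutely irreducible $\mathfrak k$-module. It is adjoint if $r\mid d$. Otherwise its nonzero weights are the short roots, with multiplicity one. Let $\theta$ be the highest weight of $\mathfrak L_1$. Every pair consisting of a compact simple $\mathfrak k$ and a dominant root $\theta$ occurs.

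**(K2)** Restriction maps the roots of $\mathfrak l$ onto $\Phi$, and its fibres are the $\sigma$-orbits. For a one-element orbit, $\sigma$ fixes the corresponding $\mathfrak{sl}_2$ pointwise. For any other orbit, the $r$ corresponding copies of $\mathfrak{sl}_2$ commute.

**(K3)** The algebra $\mathfrak N=\bigoplus_{\alpha>0}\mathfrak k_\alpha\oplus(\mathfrak L_{\ge1})_{\mathbb C}$ is the positive part of an affine Kac–Moody algebra. By the Gabber–Kac theorem, it is presented by generators $e_0\in(\mathfrak L_1)_{-\theta}$ and $e_j\in\mathfrak k_{\alpha_j}$ and the Serre relations $(\operatorname{ad}e_i)^{1-a_{ij}}e_j=0$ for $i\ne j$. Here $a_{0j}=-\langle\alpha_j,\theta^\vee\rangle$ for $j\ge1$.

We identify $\mathfrak{so}(3)$ with $\mathbb R^3$ under the cross product, and let $h$ be its first basis vector.

**Lemma 1.** *Let $\mathfrak j$ be a jet algebra.*

*(a) Each nonzero $\mathfrak j_d$ is a nontrivial absolutely irreducible module whose nonzero weights are roots of multiplicity one. The radical $\mathfrak j_{\ge1}$ is generated by $\mathfrak j_1$.*

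*(b) $\mathfrak j^T$ is abelian.*

*(c) For $\alpha\in\Phi$, let $\mathfrak s(\alpha)$ be the real subalgebra whose complexification is generated by $\mathfrak j_{\pm\alpha}$. Then*
$$\mathfrak s(\alpha)\cong\mathfrak{so}(3)\otimes\mathbb R[u]/(u^m)$$
*for some $m$, as graded algebras with $u$ of positive degree, and with $h\otimes1\in\mathfrak t$. Thus $\mathfrak j_\alpha=e\otimes\mathbb C[u]/(u^m)$, where we may arrange $[h,e]=ie$.*

*Proof.* First consider $\mathfrak L$ and its truncations. Part (a) follows from (K1) and the generation statement in (K3). Part (b) holds because no root of $\mathfrak l$ restricts to zero.

For (c), use (K2). If the orbit over $\alpha$ has one element, the spaces $\mathfrak L_{\pm\alpha}$ generate $\mathfrak{sl}_2[u]$ with $u=t^r$. Otherwise they generate the image of the embedding
$$\mathfrak{sl}_2[u]\to\mathfrak L_{\mathbb C},\qquad xu^d\mapsto\sum_{k=0}^{r-1}\zeta^{-dk}\sigma^k(x)t^d.$$
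The real points of $\mathfrak{sl}_2\otimes1$ form a copy of $\mathfrak{so}(3)$. By Schur's lemma, those of $\mathfrak{sl}_2\otimes u$ are $\mathfrak{so}(3)\otimes\lambda u$ for some $\lambda\in\mathbb C^*$. Replacing $u$ by $\lambda u$ and truncating gives (c).

For $\mathfrak e$, part (a) is clear, and (b) follows from $\dim(\mathbb R^7)^T=1$. If $\alpha$ is long, (c) holds with $u=t^2$ and $m=2$.

If $\alpha$ is short, let $M\subset\mathbb R^7$ be the subspace with weights $0,\pm\alpha$. It is an adjoint module for the root subalgebra $\mathfrak{so}(3)$. The complexification of $\wedge^2M$ is generated by its vector of weight $\alpha$, so $\mu(M,M)\subseteq\mathfrak{so}(3)$. This image is nonzero because $\mathfrak{so}(3)$ acts nontrivially on $M$. Schur's lemma and rescaling give (c) with $m=3$. ∎

## 3. Covering the jet groups

The first lemma uses Hunt's maximization argument [H].

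**Lemma 2.** *Let $L$ be a compact connected Lie group with maximal torus $T$. Let $M$ be a real representation whose nonzero weights are roots of $L$ and have multiplicity one. Then $M=L\cdot M^T$.*

*Proof.* For each nonzero weight $\alpha$, the root vector $e_\alpha$ maps $(M^T)_{\mathbb C}$ onto $M_\alpha$, by $\mathfrak{sl}_2$-theory. Avoiding finitely many proper subspaces, choose $v\in M^T$ with $e_\alpha v\ne0$ for all these $\alpha$. For an invariant inner product, $\operatorname{Lie}(L)v=(M^T)^\perp$.

On any orbit, a point maximizing $\langle\,\cdot\,,v\rangle$ is orthogonal to $\operatorname{Lie}(L)v$. It therefore lies in $M^T$. ∎

Put $\hat J=J\rtimes U$ and $N=J_{\ge1}\rtimes U$, so that $\hat J=K\ltimes N$. The unipotent group $N$ acts trivially on each $\mathfrak j_{\ge d}/\mathfrak j_{\ge d+1}$. The centralizer of $T$ in $\hat J$ is the nilpotent group $\hat C=T\times N^T$.

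**Proposition 3.** *Over every real closed field, each element of $\hat J$ is $J$-conjugate to an element of $\hat C$.*

*Proof.* The statement is first order, so by Tarski's theorem we may work over $\mathbb R$. Since $\hat J=J\hat C$, it suffices to prove conjugacy under $\hat J$.

We show by induction on $d\ge1$ that each element is conjugate into $J_{\ge d}\hat C$. For $d=1$ this is the classical maximal torus theorem, since $\hat J/J_{\ge1}=K\times U$. For the inductive step, consider an element of $J_{\ge d}\,c$ with $c\in\hat C$.

*Step 1: an affine action.* Put
$$A=J_{\ge d}/J_{\ge d+1}\cong\mathfrak j_d,\qquad S=\{s\in\hat J: scs^{-1}c^{-1}\in J_{\ge d}\}.$$
Then $S$ is a semialgebraic group containing $T$, and
$$\operatorname{Lie}S=\{y:(1-\operatorname{Ad}c)y\in\mathfrak j_{\ge d}\}.$$
Conjugation on the coset $Ac$ gives an affine action of $S$ on $A$:
$$a\mapsto s\cdot a+b(s),\qquad b(s)=scs^{-1}c^{-1}\bmod J_{\ge d+1}.$$
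It suffices to show that every orbit meets $A^T$.

The group $S\cap N$ is unipotent algebraic, hence connected. It acts by the translations in the subspace
$$B=(1-\operatorname{Ad}c)\operatorname{Lie}(S\cap N)\bmod\mathfrak j_{\ge d+1}.$$
This subspace is $S$-stable because $S\cap N$ is normal in $S$.

The quotient $L=S/(S\cap N)$ is a semialgebraic, hence closed, subgroup of $K$ containing $T$. It acts affinely on $A/B$, and it has a fixed point by compactness. Since $b(T)=0$, that point lies in $(A/B)^T$, which is the image of $A^T$. Taking it as origin and applying Lemma 2, we are reduced to proving:

$$\text{every nonzero weight of }A/B\text{ is a root of }L^0.\tag{$*$}$$

*Step 2: proof of $(*)$.* Let $\alpha$ be a nonzero weight of $A$. By Lemma 1(c),
$$E:=(\mathfrak j/\mathfrak j_{\ge d+1})_\alpha\cong\mathbb C[u]/(u^{q+1}),\qquad A_\alpha=\mathbb Cu^q,$$
for some $q\ge1$. The part of $E$ coming from $\operatorname{Lie}N$ is $uE$. Let $P=1-\operatorname{Ad}c$ on $E$. We claim that one of the following holds:

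* **(i)** $u^q\in P(uE)$;
* **(ii)** $Py\in\mathbb Cu^q$ for some $y\in E\setminus uE$.

In case (i), $\alpha$ is not a weight of $A/B$. In case (ii), $\alpha$ is a root of $L^0$. So the claim implies $(*)$.

Write $c=c_0\exp x$ with $c_0\in T$ and $x\in\operatorname{Lie}N^T$. Let $X$ be the nilpotent operator induced by $x$ on $E$. Then $P=1-\alpha(c_0)e^X$. If $\alpha(c_0)\neq1$, then (i) holds. Otherwise $P=XQ$, where $Q$ is invertible and $Q(uE)=uE$. It therefore suffices to prove the claim for $X$.

The derivation $x$ preserves $\mathfrak s(\alpha)=\mathfrak{so}(3)\otimes\mathcal O$, where $\mathcal O=\mathbb R[u]/(u^m)$. By Whitehead's lemma, it agrees on $\mathfrak{so}(3)\otimes1$ with some $\operatorname{ad}z$, $z\in\mathfrak s(\alpha)$. By Schur's lemma, the difference is $1\otimes\delta$ with $\delta$ a derivation of $\mathcal O$.

Since $x$ kills $h\otimes1$, we have $z\in h\otimes\mathcal O$. Since $\delta(u^m)=0$, we have $\delta(u)\in u\mathcal O$. Hence
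$$X=i\,a(u)+f(u)\,u\frac d{du}$$
for **real** polynomials $a,f$.

Let $k\le q$ be maximal such that $u^k$ divides both $a$ and $f$. If $k=q$, then $X(1)\in\mathbb Cu^q$, giving (ii). If $k<q$, then
$$X(u^{q-k})=\bigl(ia_k+(q-k)f_k\bigr)u^q.$$
The coefficients $a_k,f_k$ are real and not both zero, so this is nonzero. This gives (i). ∎

## 4. The Lie algebra classification

Lie algebras whose nonzero weights are roots were studied by Berman–Moody and Benkart–Zelmanov under the name *root-graded*. We do not use their classification, but argue from (K3).

When $r=3$, we use the following decompositions for $V=\mathbb R^7$, with subscripts denoting dimensions:
$$\wedge^2V=V\oplus\mathfrak g_2,\qquad S^2V=\mathbb R\oplus V_{27},\qquad V\otimes\mathfrak g_2=V\oplus V_{27}\oplus V_{64}.\tag{1}$$
The highest weights of $V_{27}$ and $V_{64}$ are not roots. For a linear map $\iota$ from $V$ to a Lie algebra, let $\rho_\iota$ be the restriction of $v\wedge w\mapsto[\iota v,\iota w]$ to $\mathfrak g_2\subset\wedge^2V$.

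**Lemma 4.** *Let $\mathfrak p\supseteq\mathfrak k$ be a finite-dimensional real Lie algebra with all weights in $\Phi\cup\{0\}$. Let $\iota:\mathfrak L_1\to\mathfrak p$ be $\mathfrak k$-equivariant. If $r=3$, assume $\rho_\iota=0$. Then $\mathrm{id}_{\mathfrak k}$ and $\iota$ extend to a homomorphism $\mathfrak L\to\mathfrak p$.*

*Proof.* Let $F$ be the free Lie algebra on $(\mathfrak L_1)_{\mathbb C}$. Form the quotient $\mathfrak P$ of $\mathfrak k_{\mathbb C}\ltimes F$ by the ideal generated by all weight spaces with weight outside $\Phi\cup\{0\}$ and, if $r=3$, by $\mathfrak g_2\subset F_2$.

There is a graded surjection $\pi:\mathfrak P\to\mathfrak L_{\mathbb C}$, bijective in degrees 0 and 1. The hypotheses give a homomorphism $\mathfrak P\to\mathfrak p_{\mathbb C}$ sending the real generators into $\mathfrak p$. So it suffices to show that $\pi$ is injective.

We check the Serre relations in $\mathfrak P$. Those of degree at most 1 hold because they hold in $\mathfrak L_{\mathbb C}$. The remaining Serre elements are $(\operatorname{ad}e_0)^{1-a_{0j}}e_j$ with $(\alpha_j,\theta)>0$. Such an element has weight $s_\theta(\alpha_j+\theta)$, where $s_\theta$ is the reflection in $\theta$.

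The squared length of this weight exceeds $|\alpha_j|^2+|\theta|^2$. So it lies outside $\Phi\cup\{0\}$, unless $\Phi=G_2$ and both $\theta$ and $\alpha_j$ are short. In that case $r=3$, the element has degree 2, and its weight is a long root. It then lies in the complexification of $\mathfrak g_2\subset F_2$, and again vanishes in $\mathfrak P$.

By (K3) there is a homomorphism $\psi:\mathfrak N\to\mathfrak P$ with $\pi\psi=\mathrm{id}$. Its image contains $e_0,\dots,e_\ell$, hence $\mathfrak P_1$, hence $\mathfrak P_{\ge1}$. Thus $\pi$ is injective. ∎

**Lemma 5.** *Let $\mathfrak p=\mathfrak k\ltimes\mathfrak a$ be finite-dimensional and perfect, with $\mathfrak k$ compact simple and $\mathfrak a$ nilpotent. Let $\mathfrak a=\mathfrak a^1\supseteq\mathfrak a^2\supseteq\cdots$ be the lower central series. Suppose the nonzero weights of each $\mathfrak a^d/\mathfrak a^{d+1}$ are roots of multiplicity one. Then $\mathfrak p$ is a jet algebra with degree-zero part $\mathfrak k$.*

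*Proof.* We may assume $\mathfrak a\neq0$. An irreducible module whose highest weight is a root has all short roots as weights. Hence each $(\mathfrak a^d/\mathfrak a^{d+1})_{\mathbb C}$ has at most one nontrivial irreducible summand.

Since $\mathfrak p$ is perfect, $V=\mathfrak a/\mathfrak a^2$ has no trivial summand. By (K1), $V\cong\mathfrak L_1$ for a suitable $\mathfrak L$. Choose an equivariant section $\iota:V\to\mathfrak a$. Its image generates $\mathfrak a$.

Suppose Lemma 4 applies to $\iota$. The resulting surjection maps $\mathfrak L_{\ge d}$ onto $\mathfrak a^d$. By irreducibility, $\mathfrak L_d\to\mathfrak a^d/\mathfrak a^{d+1}$ is bijective whenever $\mathfrak a^d\ne0$. So $\mathfrak p\cong\mathfrak L/\mathfrak L_{\ge n}$ for some $n$. This settles $r\le2$.

Let $r=3$. By (1) and the first paragraph, $\mathfrak a^2/\mathfrak a^3$ is $0$, $V$ or $\mathfrak g_2$.

*Case 1: $\mathfrak a^2/\mathfrak a^3$ is $0$ or $V$.* Lemma 4 applies to the associated graded algebra of $\mathfrak p$. So a nonzero $\mathfrak a^d/\mathfrak a^{d+1}$ is $\mathfrak g_2$ if $3\mid d$, and is $V$ otherwise. We modify $\iota$ to make $\rho_\iota=0$.

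If $\rho_\iota\neq0$, let $d$ be maximal with $\operatorname{im}\rho_\iota\subseteq\mathfrak a^d$. Then $3\mid d$. Identifying $\mathfrak a^d/\mathfrak a^{d+1}$ with $\mathfrak g_2$, the map $\rho_\iota$ induces a real scalar $\kappa$.

Choose an equivariant $\phi:V\to\mathfrak a^{d-1}$ inducing an isomorphism onto $\mathfrak a^{d-1}/\mathfrak a^d$. By (1) and $[\mathfrak a,\mathfrak a^{d-1}]=\mathfrak a^d$,
$$[\iota v,\phi w]\equiv\lambda\mu(v,w)\pmod{\mathfrak a^{d+1}}$$
with $\lambda\ne0$. Also $[\phi V,\phi V]\subseteq\mathfrak a^{2d-2}\subseteq\mathfrak a^{d+1}$.

Replacing $\iota$ by the section $\iota+c\phi$ therefore replaces $\kappa$ by $\kappa+2c\lambda$. Choose $c$ to make this zero. Since $\mathfrak a$ is nilpotent, finitely many repetitions give $\rho_\iota=0$, and Lemma 4 applies.

*Case 2: $\mathfrak a^2/\mathfrak a^3\cong\mathfrak g_2$.* We may take the bracket $\wedge^2V\to\mathfrak a^2/\mathfrak a^3$ to be $\mu$. By (1), $\mathfrak a^3/\mathfrak a^4$ is $0$ or $V$. If it is $V$, the bracket $\mathfrak g_2\otimes V\to V$ is a nonzero multiple of the usual action. The Jacobi identity then gives
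$$\mu(x,y)z+\mu(y,z)x+\mu(z,x)y=0\qquad(x,y,z\in V).\tag{2}$$

The orthogonal complement of $\mathfrak g_2$ in $\mathfrak{so}(7)$ consists of the maps $z\mapsto v\times z$, for the octonionic cross product. By Schur's lemma,
$$\mu(x,y)z=\langle x,z\rangle y-\langle y,z\rangle x+c\,(x\times y)\times z$$
with $c\ne0$. The first two terms have zero cyclic sum. So (2) says that the seven-dimensional cross product satisfies the Jacobi identity, which is false.

Thus $\mathfrak a^3=\mathfrak a^4$, so $\mathfrak a^3=0$ and $\mathfrak p\cong\mathfrak e$. ∎

Consider the following condition on a Lie algebra.

**(N)** Every ad-nilpotent element lies in a Cartan subalgebra.

**Proposition 6.** *Let $\mathfrak g$ be a finite-dimensional Lie algebra over a real closed field, satisfying (N). Then*
$$\mathfrak g=(\mathfrak j^{(1)}\oplus\dots\oplus\mathfrak j^{(k)})\rtimes\mathfrak d,$$
*where the ideals $\mathfrak j^{(i)}$ are jet algebras and $\mathfrak d$ is nilpotent and acts on each $\mathfrak j^{(i)}$ through $\mathfrak u^{(i)}$.*

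*Proof.* There are finitely many jet algebras of bounded dimension. In each dimension the assertion is therefore a first-order statement about structure constants, and we may work over $\mathbb R$. We use basic properties of Cartan subalgebras from [Bou, §§2–3].

Let $\mathfrak r$ be the radical, $\mathfrak n$ the nilradical and $\mathfrak k$ a Levi subalgebra.

*Step 1: $\mathfrak k$ is compact.* Otherwise it contains a nonzero nilpotent element, which is ad-nilpotent on $\mathfrak g$. By (N), its image lies in a Cartan subalgebra of $\mathfrak g/\mathfrak r$. This is impossible, since such a subalgebra consists of semisimple elements.

*Step 2: $\mathfrak r=\mathfrak n$.* Let $\mathfrak a/\mathfrak b$ be an irreducible subquotient of the $\mathfrak g$-module $\mathfrak n$. It is killed by $\mathfrak n$. By (N), some Cartan subalgebra $\mathfrak c$ meets $\mathfrak a\setminus\mathfrak b$. Since $\mathfrak c$ is nilpotent, it kills a nonzero vector in $(\mathfrak a\cap\mathfrak c)/(\mathfrak b\cap\mathfrak c)\subseteq\mathfrak a/\mathfrak b$.

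The Fitting decomposition and $[\mathfrak g,\mathfrak r]\subseteq\mathfrak n$ give $\mathfrak r\subseteq\mathfrak c+\mathfrak n$. So $\mathfrak r$ kills this vector, and by irreducibility it kills $\mathfrak a/\mathfrak b$. Thus $\mathfrak r$ acts nilpotently on $\mathfrak g$, and $\mathfrak r=\mathfrak n$.

*Step 3: all nonzero weights are roots.* Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak k$. Its centralizer $\mathfrak c=\mathfrak t\oplus\mathfrak n^T$ is a Cartan subalgebra of $\mathfrak g$.

Any Cartan subalgebra can be conjugated into $\mathfrak t+\mathfrak n$, because $\mathfrak k$ is compact. It can then be conjugated to $\mathfrak c$, because Cartan subalgebras of a solvable algebra are conjugate.

Hence, for every ideal $\mathfrak a\subseteq\mathfrak n$ of $\mathfrak g$, the action map $\operatorname{Int}(\mathfrak g)\times\mathfrak a^T\to\mathfrak a$ is onto. By Sard's theorem and equivariance, its differential is onto at some $(1,x)$. Taking weight spaces, we obtain $x\in\mathfrak a^T$ with
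$$[x,\mathfrak g_\alpha]=\mathfrak a_\alpha\qquad\text{for all }\alpha\ne0.\tag{3}$$

Take $\mathfrak a=\mathfrak n$. If $\alpha\neq0$ is not a root of $\mathfrak k$, the nilpotent operator $\operatorname{ad}x$ is surjective on $\mathfrak g_\alpha=\mathfrak n_\alpha$. So this space is zero.

*Step 4: the jet ideals.* Write $\mathfrak k=\bigoplus\mathfrak k^{(i)}$ with simple factors, and let $\Phi_i$ be their root systems. Let $\mathfrak p^{(i)}$ be the real subalgebra whose complexification is generated by the $\mathfrak g_\alpha$ with $\alpha\in\Phi_i$.

By Step 3, distinct $\mathfrak p^{(i)}$ commute. They are normalized by $\mathfrak c$, so they are ideals. Each contains $\mathfrak k^{(i)}$, and each is perfect because its generators lie in its derived algebra. Also $\mathfrak p^{(i)}=\mathfrak k^{(i)}\ltimes\mathfrak a$, where $\mathfrak a=\mathfrak p^{(i)}\cap\mathfrak n$.

Apply (3) to this $\mathfrak a$. For $\alpha\in\Phi_i$, the space $\mathfrak a_\alpha$ has codimension one in $\mathfrak g_\alpha$. Thus $\operatorname{ad}x$ is a single nilpotent Jordan block on $\mathfrak g_\alpha$. It vanishes on each subquotient $(\mathfrak a^d/\mathfrak a^{d+1})_\alpha$, so these have dimension at most one. By Lemma 5, $\mathfrak p^{(i)}$ is a jet algebra $\mathfrak j^{(i)}$.

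*Step 5: the complement.* The $\mathfrak j^{(i)}$ are centerless and commute, so their sum $\mathfrak j$ is direct. The $\mathfrak k$-module $\mathfrak g/\mathfrak j$ has only the weight zero, so it is trivial, whereas $\mathfrak j^{\mathfrak k}=0$. Hence $\mathfrak g=\mathfrak j\rtimes\mathfrak d$ with $\mathfrak d=\mathfrak g^{\mathfrak k}\subseteq\mathfrak n$.

An element of $\mathfrak d$ preserves the radical of $\mathfrak j^{(i)}$ and its lower central series $\mathfrak j^{(i)}_{\ge d}$. On each irreducible graded quotient it induces a nilpotent $\mathfrak k$-endomorphism, which must be zero. So it acts through $\mathfrak u^{(i)}$. ∎

## 5. Necessity in Theorem B

We use the following facts about definable groups. Definable real closed fields are taken on intervals of the structure, so their induced structure is o-minimal.

**(F1)** Quotients by definable normal subgroups are definable. Compactness passes to definable subgroups, quotients and finite extensions. See [E1].

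**(F2)** A connected centerless group is isomorphic to a finite direct product of definable linear groups over definable real closed fields [PPS, Theorems 3.1 and 3.2].

**(F3)** Over an o-minimal expansion of a real closed field, the following Lie theory holds [PPS, §2]. Inclusions between connected subgroups are detected by their Lie algebras. Kernels, images and stabilizers of subspaces have the usual Lie algebras. For connected $G$, $\ker\operatorname{Ad}=Z(G)$.

**(F4)** Connected abelian groups are divisible ([S]; see the last proof in [B]). By induction through central extensions, so are connected nilpotent groups. Connected compact groups are divisible [E2]. A nontrivial compact abelian group has a nontrivial torsion element [EMPRT].

For Lie groups, (F1), (F3) and (F4) are classical, and (F2) is not needed.

Let $G$ be connected. By dimension, some quotient $Z_{k+1}/Z_k$ of its upper central series is finite, or discrete in the Lie case. For $z\in Z_{k+2}$, the homomorphism $g\mapsto[z,g]$ from $G$ to this quotient is trivial. Hence $Z_\infty=Z_{k+1}$ is definable, and
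$$\bar G=G/Z_\infty$$
is centerless.

Preimages of nilpotent subgroups of $\bar G$ are nilpotent, so maximal nilpotent subgroups of $G$ and $\bar G$ correspond. Cartan subgroups correspond too. Indeed, the normalizer condition clearly descends, and it lifts because $N_G(X)\subseteq N_G(XZ_\infty)$. Likewise, a Cartan subgroup of a finite direct product is the product of its projections, and these are Cartan subgroups.

Thus conditions (1) and (2) of Theorem B pass to $\bar G$ and to its factors in (F2). The next lemma therefore proves that each implies (3).

**Lemma 7.** *Let $G$ be connected and centerless, and either definable in an o-minimal expansion of a real closed field $R$, or a Lie group.*

*(a) Each of conditions (1) and (2) implies (N) for $\mathfrak g=\operatorname{Lie}G$.*

*(b) Condition (N) implies (3).*

*Proof.* (a) Embed $G$ in $GL(\mathfrak g)$ by $\operatorname{Ad}$. If $x$ is ad-nilpotent, then $\exp(R\operatorname{ad}x)\subseteq G$ by (F3). The powers of $\exp\operatorname{ad}x$ are Zariski dense in this subgroup. So, if a subgroup $H$ is relatively Zariski closed in $G$,
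$$\exp\operatorname{ad}x\in H\ \Longrightarrow\ x\in\mathfrak h:=\operatorname{Lie}H.\tag{4}$$
The relative Zariski closure of a nilpotent subgroup is nilpotent and definable.

Assume condition (2). Cartan subgroups are relatively Zariski closed by maximality. Their Lie algebras are Cartan subalgebras, by [BBO] in the definable case and [Ne, Appendix] in the Lie case. So (4) gives (N).

Assume condition (1), with $H$ a relatively Zariski closed nilpotent covering subgroup. Let $y\in\mathfrak g$ be regular. The generalized kernel $\mathfrak c$ of $\operatorname{ad}y$ is a Cartan subalgebra. Its stabilizer in $G$ has Lie algebra $\mathfrak c$, so it contains a $C^1$ curve through 1 with derivative $y$. For a point $g\neq1$ on the curve close enough to 1, $\operatorname{Ad}g-1$ is invertible on $\mathfrak g/\mathfrak c$. (If $G$ is trivial there is nothing to prove.)

Conjugating $H$, assume $g\in H$. Some iterate of $z\mapsto gzg^{-1}z^{-1}$ is constant on $H$. Differentiating shows that $\operatorname{Ad}g-1$ is nilpotent on $\mathfrak h$. Hence $\mathfrak h\subseteq\mathfrak c$. By covering and (4), every ad-nilpotent element is conjugate into $\mathfrak c$.

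(b) Write $\mathfrak g=\mathfrak j\rtimes\mathfrak d$ as in Proposition 6. If the kernel of the action of $\mathfrak d$ on $\mathfrak j$ were nonzero, it would meet the center of the nilpotent algebra $\mathfrak d$. This would give a nonzero central element of $\mathfrak g$, contrary to (F3). So $\mathfrak d\subseteq\bigoplus\mathfrak u^{(i)}$.

The action $G\to GL(\mathfrak j)$ now has injective differential. Its kernel is finite or discrete, hence central, hence trivial. Its image is connected and has the same Lie algebra as $(\prod J^{(i)})\rtimes\exp\mathfrak d$. The two groups are therefore equal. ∎

## 6. Completion of Theorem B

Assume (3), and let $\pi:G\to\bar G$ be the projection. Now let $K$, $T$ and $W$ denote the products of the compact groups, maximal tori and Weyl groups of the factors. Put
$$N=\Bigl(\prod J^{(i)}_{\ge1}\Bigr)\rtimes D,\qquad \bar C=T\times N^T,\qquad C=\pi^{-1}(\bar C).$$
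Then $\bar G=K\ltimes N$, and $N$ is torsion-free and nilpotent. The group $D$ is connected, being a quotient of $\bar G$. So $N$, $N^T$ and $\bar C$ are connected, and $\bar C$ is divisible.

By Proposition 3 in each factor, $\bar C$ covers $\bar G$. Hence the nilpotent group $C$ covers $G$, proving (1). The next lemma proves (2) and uniqueness.

**Lemma 8.** *$C$ is a Cartan subgroup, and every nilpotent subgroup covering $G$ is conjugate to $C$.*

*Proof.* Call $s\in T$ *good* if no root takes the value 1 on $s$ and no nontrivial element of $W$ fixes $s$.

Over $\mathbb R$, the other elements form a finite union of proper closed subgroups. By compactness, finitely many translates of the good set cover $T$. By counting $p$-torsion points, there is a good element $s_0$ with $s_0^p=1$ for every sufficiently large prime $p$. Both facts transfer factor by factor. Fix such $s_0$ and $p$, with $p\nmid|W|$.

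Put $E=N_K(T)N^T$, so that $E/\bar C=W$. We claim that
$$s\text{ good},\quad gsg^{-1}\in T\quad\Longrightarrow\quad g\in E.\tag{5}$$
Write $g=kn$. The element $nsn^{-1}$ lies in $K$ and equals $s$ modulo $N$, so it equals $s$. All nonzero weights are roots, so $n\in N^T$. Also $k^{-1}Tk\subseteq C_K(s)^0=T$. This proves (5).

All torsion of $\bar C$ lies in $T$. Applying (5) to $s_0$ gives $N_{\bar G}(\bar C)=E$.

Next, every nilpotent $H\le\bar G$ containing $s_0$ lies in $\bar C$. Otherwise, by nilpotence, some $g\in H\setminus\bar C$ normalizes $H\cap\bar C$. By (5), $g$ acts on $T$ as a nontrivial element of $W$. Its action on the $\mathbb F_p$-space $H\cap T[p]$ is unipotent and has order prime to $p$, so it is trivial. This contradicts the goodness of $s_0$.

Thus $\bar C$ is maximal nilpotent. It has finite index in its normalizer and, being divisible, has no proper subgroup of finite index. So $\bar C$ and $C$ are Cartan subgroups.

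Suppose a nilpotent subgroup $H$ covers $\bar G$. After conjugation, $s_0\in H$, so $H\subseteq\bar C$. If $s$ is good and $n\in N^T$, then $g(sn)g^{-1}\in H$ for some $g$. Uniqueness of the Jordan decomposition in each factor gives $gsg^{-1}\in T$, so $g\in E$.

The subgroup $H_1=H[\bar C,\bar C]$ is normal in $\bar C$, so it has finitely many $E$-conjugates. Their union contains all these elements $sn$. Hence $\bar C$ is a finite union of cosets of these conjugates. By B. H. Neumann's covering lemma, $H_1$ has finite index. So $H_1=\bar C$, and nilpotence gives $H=\bar C$.

Finally, any subgroup covering $G$ contains $Z_\infty$. This follows by induction, because all conjugates of $z\in Z_{k+1}$ lie in $zZ_k$. Uniqueness in $G$ follows. ∎

**Lemma 9.** *$C$ is connected.*

*Proof.* Let $P=\pi^{-1}(N)$, a nilpotent group. The surjection $P^0/Z_\infty^0\to N$ is an isomorphism. In the Lie case this holds because $N$ is simply connected. In the definable case its kernel is finite, and it is divisible because the source is divisible and $N$ is torsion-free.

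Consequently $C\cap P^0$ is connected, being an extension of $N^T$ by $Z_\infty^0$.

The connected group $G_1=G/P^0$ is an extension of $K$ by the finite central group $P/P^0$. In the Lie case, finiteness is Weyl's theorem. So $G_1$ is compact, hence divisible.

It is covered by the image $C_1$ of $C$. Every element is a $[C_1:C_1^0]$-th power, so $C_1^0$ also covers $G_1$. Therefore $C_1^0$ contains the central group $P/P^0$. Since $C_1/(P/P^0)=T$ is connected, $C_1=C_1^0$. Hence $C$ is connected. ∎

By (F4), $C$ is divisible. Since it covers $G$, so is $G$. **Theorem B is proved.**

## 7. Proof of Theorem A

### Necessity

Suppose an abelian subgroup covers $G$. By Theorem B we may take it to be $C$. Every conjugate of $C$ contains and centralizes $Z_\infty$, so $Z_\infty=Z(G)$.

Since $\bar C$ is abelian, $D$ fixes each $(\mathfrak j^{(i)})^T$ pointwise. It also commutes with $K$, and the $K$-translates of this space span $\mathfrak j^{(i)}$ by Lemmas 1 and 2. Thus $D=1$.

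### Sufficiency

Suppose $G/Z=\prod J^{(i)}$, where $Z=Z(G)$, written additively. Put $\mathfrak v=\prod(\mathfrak j^{(i)}_{\ge1})^T$ and identify it with $\exp\mathfrak v$.

By Lemma 1(b) and Proposition 3, $\bar C=T\times\mathfrak v$ is abelian and covers $G/Z$. We must show that its preimage is abelian.

For commuting $x,y\in G/Z$, let $\beta(x,y)\in Z$ be the commutator of their lifts. This map is definable and invariant under conjugation. On each abelian subgroup it is alternating and biadditive. We show that it vanishes on $\bar C$.

*Step 1: the torus.* If $s\in T$ and $s^k=1$, then $\beta(s,y^k)=0$ for all $y\in\bar C$. Since $\bar C$ is divisible, $\{s\in T:\beta(s,\bar C)=0\}$ contains all torsion of $T$. This definable subgroup meets each circle factor in an infinite subgroup, so it equals $T$.

*Step 2: reduction to one root.* For a root $\alpha$ of a factor over the field $R$, put
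$$\mathfrak v(\alpha)=\mathfrak v\cap\mathfrak s(\alpha)=h\otimes uR[u]/(u^m).$$
These subgroups generate $\mathfrak v$, because the zero weight space of a nontrivial irreducible module $M$ is $\sum_\alpha e_{-\alpha}M_\alpha$.

The subgroup of $K$ with Lie algebra $\mathfrak{so}(3)\otimes1$ acts on $\mathfrak s(\alpha)$ through the full group $SO(3,R)$. It contains a representative $w$ of the reflection in $\alpha$, which acts as $-1$ on $\mathfrak v(\alpha)$.

Each $y\in\mathfrak v$ normalizes $\mathfrak s(\alpha)$, so it is fixed by this subgroup modulo $\mathfrak s(\alpha)$. Hence $y-wy\in\mathfrak v(\alpha)$. For $x\in\mathfrak v(\alpha)$, invariance gives
$$\beta(2x,y)=\beta(x,y-wy).$$
It therefore suffices to show that $\beta$ vanishes on each $\mathfrak v(\alpha)\times\mathfrak v(\alpha)$.

*Step 3: a cohomology calculation.* For $F=\mathbb Q$ or $\mathbb R$, put $\mathfrak m_F=(F^3,\times)\otimes uF[u]/(u^m)$. We claim that every $SO(3,F)$-invariant class in $H^2(\mathfrak m_F,F)$ is zero.

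The group preserves a positive definite form on cochains, so such a class has an invariant representative $\omega$. Necessarily
$$\omega(xu^i,yu^j)=(x\cdot y)\,c_{i,j},\qquad c_{i,j}=-c_{j,i},$$
for all $i,j\ge1$, where $c_{i,j}=0$ if an index is at least $m$. The cocycle identity reads
$$c_{i+j,k}+c_{j+k,i}+c_{k+i,j}=0.$$
Fix $s\geq 2$ and put $f(i)=c_{i,s-i}$. Then $f(s-i)=-f(i)$, and $f(i+j)=f(i)+f(j)$ for $i+j<s$. So $f(i)=if(1)$ and $(s-1)f(1)=-f(1)$. Hence $f=0$, proving the claim.

*Step 4: conclusion.* In the Lie case, the preimage of $\mathfrak m_{\mathbb R}$ in $\operatorname{Lie}G$ is a central extension. Its class is $SO(3)$-invariant, because each rotation is induced by conjugation in $G$. By Step 3 it splits, so $\beta$ vanishes on $\mathfrak v(\alpha)$.

In the definable case, let $\chi:Z\to\mathbb Q$ be any abstract homomorphism. Restrict the extension $G\to G/Z$ to the subgroup $\exp\mathfrak m_{\mathbb Q}$, and push it out along $\chi$. The result is a torsion-free divisible nilpotent group.

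By the Malcev correspondence between such groups and nilpotent $\mathbb Q$-Lie algebras, we obtain a central extension of $\mathfrak m_{\mathbb Q}$ by $\mathbb Q$. Its class is $SO(3,\mathbb Q)$-invariant, again by conjugation in $G$. So it splits.

Thus $\chi(\beta(hu^i,hu^j))=0$ for every $\chi$, which means that $\beta(hu^i,hu^j)$ is torsion. The definable subgroup
$$\{a\in R:\beta(a\,hu^i,hu^j)=0\}$$
is therefore nonzero. By o-minimality it is $R$. The same argument in the second variable gives $\beta(a\,hu^i,b\,hu^j)=0$ for all $a,b\in R$. So $\beta$ vanishes on $\mathfrak v(\alpha)$. ∎

## 8. Proof of Theorem C

Suppose $G/Z(G)$ is compact. Then $\bar G=G/Z_\infty$ is compact. The Lie algebras of its factors in (F2), or of $\bar G$ itself in the Lie case, have no nonzero ad-nilpotent element, since such an element would generate an unbounded unipotent subgroup.

So (N) holds trivially. Lemma 7(b) gives condition (3) with $N=1$, that is, $\bar G=K$. By Section 6, the connected nilpotent group $C=\pi^{-1}(T)$ covers $G$.

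If $C$ were not abelian, $Z_2(C)/Z(C)$ would be a nontrivial abelian group. It is compact because $Z(G)\subseteq Z(C)$. By (F4), there would be $z\in Z_2(C)\setminus Z(C)$ with $z^k\in Z(C)$ for some $k\geq1$. Then
$$[z,y^k]=[z^k,y]=1\qquad(y\in C).$$
Since $C$ is divisible, $z$ would be central, a contradiction. So $C$ is abelian.

The projection of a connected abelian subgroup of $G$ to each factor of $K$ has abelian Lie algebra, so it lies in a maximal torus. Every connected abelian subgroup is therefore conjugate into $C$. The maximal ones are the conjugates of $C$, and they cover $G$.

Conversely, suppose every maximal connected abelian subgroup covers $G$. By Theorems A and B, $G/Z(G)$ is a product of jet groups, and all these subgroups are conjugate to $C$.

Suppose some factor has top degree $d\ge1$. Let $A=\exp\mathfrak j_d\cong\mathfrak j_d$, an abelian normal subgroup of $G/Z(G)$. We show that $\beta$ vanishes on $A$.

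It vanishes on $A^T$, because $C$ is abelian. If $x\in A^T$ and $y$ lies in the real weight plane for $\pm\alpha$, conjugate by $s\in T$ with $\alpha(s)=-1$. This gives $\beta(x,2y)=0$. Hence $\beta(A^T,A)=0$. Since $A=K\cdot A^T$ by Lemma 2, we get $\beta(A,A)=0$.

Thus $\pi^{-1}(A)^0$ is a connected abelian normal subgroup mapping onto $A$. It lies in a conjugate of $C$, and by normality in $C$. Then $T$ centralizes $A$, contrary to Lemma 1(a).

So every factor is concentrated in degree zero, and $G/Z(G)=K$ is compact. ∎

## References

* **[B]** A. Berarducci, *Zero-groups and maximal tori*, arXiv, 2005.
* **[BBO]** E. Baro, A. Berarducci, M. Otero, *Cartan subgroups and regular points of o-minimal groups*, J. London Math. Soc. 100 (2019).
* **[BJO]** E. Baro, E. Jaligot, M. Otero, *Cartan subgroups of groups definable in o-minimal structures*, J. Inst. Math. Jussieu 13 (2014).
* **[Bou]** N. Bourbaki, *Lie Groups and Lie Algebras*, Chapter VII.
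* **[E1]** M. Edmundo, *Solvable groups definable in o-minimal structures*, J. Pure Appl. Algebra 185 (2003).
* **[E2]** M. Edmundo, *A remark on divisibility of definable groups*, Math. Log. Quart. 51 (2005).
* **[EMPRT]** M. Edmundo, M. Mamino, L. Prelli, J. Ramakrishnan, G. Terzo, *On Pillay's conjecture in the general case*, Adv. Math. 310 (2017).
* **[H]** G. A. Hunt, *A theorem of Elie Cartan*, Proc. Amer. Math. Soc. 7 (1956).
* **[K]** V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
* **[Ne]** K.-H. Neeb, *Weakly exponential Lie groups*, J. Algebra 179 (1996).
* **[PPS]** Y. Peterzil, A. Pillay, S. Starchenko, *Definably simple groups in o-minimal structures*, Trans. Amer. Math. Soc. 352 (2000).
* **[S]** A. Strzebonski, *Euler characteristic in semialgebraic and other o-minimal groups*, J. Pure Appl. Algebra 96 (1994).
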